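# Credible Conversation Among Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether three privately informed players can do without a mediator when every move, on or off the equilibrium path, must be optimal. In finite games with rational payoffs and a rational full-support prior, every communication equilibrium is exactly the outcome of a sequential equilibrium of twelve rounds of cheap talk with real-valued messages. No punishment and no verification of past messages is needed. In particular, a single intermediary with arbitrary preferences can replace the mediator between a sender and a receiver.

**JEL Classifications:** C72; D82; D83

## 1 Introduction

Several players each know something, and each must choose an action. A mediator can help them by collecting their reports and telling each player only what to do. The outcomes she can sustain are the communication equilibria (Myerson, 1982; Forges, 1986). Her value lies largely in what she keeps the players from seeing.

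Now suppose that there is no mediator, so that the players can only talk among themselves. Can they reproduce her? Would they still follow the plan after someone has departed from it?

With four or more players the answer to both questions is yes, and with two it is no. With three, Kuwahara (2026) has recently shown that the answer to the first is yes. In his Bayesian Nash equilibrium, when two players accuse each other, the third takes over as mediator. This deters unilateral deviations, but the third player need not be willing to do the job.

An example from Myerson (1991) shows the difficulty. A sender knows which of two equally likely states has occurred, and a receiver chooses an action. Their payoffs, the sender's first, are

| | $x$ | $y$ | $z$ |
|---|---|---|---|
| $L$ | $2,3$ | $0,2$ | $-1,0$ |
| $H$ | $1,0$ | $2,2$ | $0,3$ |

A mediator can recommend $y$ in state $H$ and toss a fair coin between $x$ and $y$ in state $L$. This raises the receiver's payoff from $2$ to $9/4$. Add an intermediary who only wants $x$ to be played. None of the three is fit to mediate. The intermediary would always recommend $x$, the sender would rig the coin, and the receiver, once told the state, would never play $y$.

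Our main result, Proposition 3.1, is that three players can nevertheless replace the mediator in sequential equilibrium. The idea is to limit what the third player observes. At the outset, when he expects it never to be used, he gives the other two sealed material with which they can settle a dispute privately. If they do so, he learns only his own action. If one of them stalls, the other appeals to him, and the appeal contains their types. He does not exploit it, because he believes that the two have in fact settled and that the appeal is a mistake. We derive this belief from one sequence of independent trembles, common to all players.

### 1.1 Discussion of Assumptions and Relevance

**1.1.1 Real-Valued Messages.** We allow private messages and broadcasts from uncountable sets. This cannot be avoided: with countable message spaces and a fixed deadline, three players cannot always implement a mediator exactly (Abraham, Dolev, and Halpern, 2008).

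**1.1.2 Full Support.** Without full support, some communication equilibria are not sequentially rational even with a mediator (Gerardi and Myerson, 2007).

**1.1.3 Rational Numbers.** Like Gerardi (2004), we need rational data. Either the recommendation probabilities, or the payoffs and the prior, must be rational. We do not settle the remaining case.

### 1.2 Related Work

The problem goes back to Bárány (1992) and Forges (1990), whose Nash implementations need four players, or three and a correlation device. Sequential implementation is due to Gerardi (2004) for five players, and to Geffner and Halpern (2024) and Āzacis, Laclau, and Vida (2025) for four. For three players, Ben-Porath (2003, 2021) requires a punishment equilibrium and public disclosure of private messages. Heller, Solan, and Tomala (2012) obtain approximate equilibria with public information.

The closest paper is Kuwahara (2026). He obtains exact Bayesian Nash implementation with three players in four rounds, for arbitrary payoffs and priors, and shows that two players do not suffice. We use more rounds and the assumptions above, and obtain sequential rationality. Laclau, Renou, and Venel (2024) conjecture that a directly linked sender and receiver need two intermediaries for perfect Bayesian implementation. We take this up in Section 5.

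Our components come from cryptography:

- The signatures and their check follow Rabin and Ben-Or (1989) and Cramer et al. (1999).
- The masked tables follow Feige, Kilian, and Naor (1994) and Ishai et al. (2013).
- Turning a dispute over to the third player appears in Ishai et al. (2015) and Kuwahara (2026).
- Appealing to an arbiter only when an exchange stalls is the idea of Asokan, Shoup, and Waidner (2000).

Continuous keys that make forgery a null event are used by Laclau, Renou, and Venel and by Kuwahara. What is new is the dispute procedure, together with beliefs that make the arbiter willing to serve.

## 2 The Model

There are three players. Player $i$ has a finite type set $T_i$, a finite action set $A_i$, and a payoff $v_i(t,a)$. The prior $\pi$ on $T=T_1\times T_2\times T_3$ has full support. A rule $q\colon T\to\Delta(A)$ is a **Communication Equilibrium** if, for all $i$, $t_i$, $\hat t_i$, and $\delta\colon A_i\to A_i$,
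$$
V_i(t_i):=\sum_{t_{-i},a}\pi(t_{-i}|t_i)\,q(a|t)\,v_i(t,a)\;\ge\;\sum_{t_{-i},a}\pi(t_{-i}|t_i)\,q(a|\hat t_i,t_{-i})\,v_i\big(t,\delta(a_i),a_{-i}\big).\tag{CE}
$$

A **Conversation** has finitely many rounds and takes place after types are learned. In each round the players simultaneously send messages, each either to one other player or to both (a broadcast). Message spaces are compact metric and may depend on earlier broadcasts. The players then choose actions.

A player's **View** consists of his type and the messages he has sent and received. His belief at a view is a distribution over the histories consistent with it. Strategies and beliefs are Borel.

### 2.1 Sequential Equilibrium

Beliefs $\mu$ are **Bayesian** for a profile $\sigma$ if each player starts from $\pi(\cdot|t_i)$ and updates as follows. At every view, and after every move of his own, his next belief is a regular conditional distribution given the messages he receives, computed from his current belief and $\sigma_{-i}$. The pair $(\sigma,\mu)$ is **Complete** if, in this computation, every nonempty open set of incoming messages has positive probability.

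**Definition 2.1.** A pair $(\sigma,\mu)$ is a **Sequential Equilibrium** if

1. at every view, the player's continuation strategy is optimal given $\mu$ and the others' strategies; and
2. there are complete pairs $(\sigma^\varepsilon,\mu^\varepsilon)$, with $\mu^\varepsilon$ Bayesian for $\sigma^\varepsilon$, such that $\sigma^\varepsilon\to\sigma$ uniformly in total variation and $\mu^\varepsilon\to\mu$ in total variation at every view.

With finite message spaces this is the concept of Kreps and Wilson (1982), since a complete profile can be made completely mixed by adding much smaller trembles. See Myerson and Reny (2020) for other extensions to infinite games. By bounded convergence, $\mu$ is Bayesian for $\sigma$, so a sequential equilibrium is a perfect Bayesian equilibrium.

## 3 Conversation = Mediation

**Proposition 3.1.** *Every communication equilibrium with rational probabilities is the outcome of a sequential equilibrium of a conversation with at most eleven rounds.*

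**Corollary 3.2.** *If the payoffs and the prior are rational, every communication equilibrium is the outcome of a sequential equilibrium of a conversation with at most twelve rounds.*

This section describes the protocol, and Section 4 proves the proposition.

Fix a rational $q$. Choose $K$ and $F\colon T\times\mathbb Z_K\to A$ so that $F(t,\omega)$ has law $q(\cdot|t)$ when the **Seed** $\omega$ is uniform. Identify each $T_i$ and $A_i$ with a cyclic group. Let $S_i(t_i)$ be the set of actions recommended to $t_i$ with positive probability. By full support, $F_i(t,\omega)\in S_i(t_i)$ for all $t$ and $\omega$.

All draws below are uniform and independent. **Noise** means a uniform draw from the relevant message space.

### 3.1 Signatures

A **Label** is an element of the ring $R$ of 2-adic integers. We use only that $R$ is compact, has no zero divisors, and has an atomless uniform distribution. Anything to be signed is identified with an element of $R$ by a fixed Borel injection.

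A **Key** is a pair of labels $(\alpha,\beta)$. The **Tag** of $y$ is $\tau=\alpha y+\beta$, and a pair satisfying this equation is **Valid**.

**Remark 3.3.** A player who knows $(y,\tau)$ but not the key produces a different valid pair with probability zero. Indeed, $\alpha$ is uniform given $(y,\tau)$, and for $\hat y\ne y$ at most one $\alpha$ solves $\alpha(\hat y-y)=\hat\tau-\tau$.

### 3.2 The Main Line

**Round 1.** Each player $i$ sends each other player a share in $T_i\times\mathbb Z_K$. His two shares are uniform, subject to their first coordinates summing to $t_i$. Let $x_{ij}\in X_{ij}$ be the pair of shares exchanged by $i$ and $j$. The triple $(x_{12},x_{13},x_{23})$ determines the reported types and the seed $\omega$, which is the sum of the six second coordinates.

For each $i$, call $j=i+1$ and $k=i+2 \pmod 3$ his **Helpers**. Helper $j$ draws $p_i\in A_i$ and two arrays $P,Q\colon X_{ij}\times X_{ik}\to A_i$, and sends them to $k$. Let $f_i(\xi,\eta)$ be the value of $F_i$ at the reports and seed determined by $(\xi,\eta,x_{jk})$. Both helpers can compute the array
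$$E=f_i+p_i+P+Q .$$
Helper $j$ is the **Holder** of the following **Items**: $E$, each row $P(\xi,\cdot)$, and $p_i$. Helper $k$ is the holder of each column $Q(\cdot,\eta)$ and of a second copy of $p_i$. The other helper is an item's **Issuer**, and $i$ is its **Verifier**.

In this round each player also deals the material described in Section 3.3.

**Round 2.** For each item $y$, the issuer draws labels $\alpha,\beta,\beta',y'$. He sends $(\alpha,\beta,\beta')$ to the verifier and $(\tau,y',\tau')$ to the holder, where $\tau=\alpha y+\beta$ and $\tau'=\alpha y'+\beta'$.

Also, $j$ shows $i$ the array $E$ and the row $P(x_{ij},\cdot)$, and $k$ shows him the column $Q(\cdot,x_{ik})$. Player $i$ computes
$$m_i=(E-P-Q)(x_{ij},x_{ik})=F_i(t,\omega)+p_i .$$

**Round 3.** For each item, the holder draws a label $e$ and broadcasts
$$(e,g,w)=(e,\;y'+ey,\;\tau'+e\tau).$$
He privately sends the verifier the tags of the items shown in round 2.

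**Round 4.** Each player may broadcast an accusation of one other player. An issuer accuses the holder if one of the holder's broadcasts differs from the formula above.

**Round 5.** This round takes place if nobody has been accused. If some item fails the **Check** $w=\alpha g+\beta'+e\beta$, its verifier accuses its issuer. If all of a verifier's checks pass but a shown item has an invalid tag, he accuses its holder.

Ties are broken in a fixed order. The first accusation creates a **Dispute** between the accuser and the accused.

**Round 6, without a dispute.** Each helper sends $i$ an **Opening**, consisting of $p_i$ and its tag. A valid opening recommends $m_i-p_i$. The conversation ends.

### 3.3 Disputes

Let $j$ and $k$ be the disputants, and call the third player $d$ the **Dealer**. An **Entry** is a pair $u=(u_j,u_k)$, with $u_j=(s_j,\omega_j)\in T_j\times\mathbb Z_K$ and likewise for $k$.

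In round 1, the dealer draws masks $r_j\in T_j$, $r_k\in T_k$, $r\in\mathbb Z_K$, and $\kappa\in A_d$. He gives $r_j$ to $j$ and $r_k$ to $k$. He sets
$$a(u)=F\big(t_d,\;s_j-r_j,\;s_k-r_k,\;\omega_j+\omega_k+r\big),\qquad c(u)=a_d(u)+\kappa,$$
and calls $c(u)$ the **Code**. He also draws labels: a **Password** $M_c$ for each $c\in A_d$, and **Tickets** $N_j(u)$ and $N_k(u)$ for each entry.

To make an **Envelope** for $j$ with content $z$, he draws a pad $z_0$ and a key. He gives $k$ the sealed value $z+z_0$ and its tag, and gives $j$ the pad and the key. For each entry he makes two envelopes for $j$:

- a ticket envelope containing $N_j(u)$;
- an outcome envelope containing $\big(a_j(u),c(u),M_{c(u)}\big)$.

He does the same for $k$. After a dispute, play continues privately as follows.

**Round 6.** Player $j$ draws $\omega_j$ and sends $u_j=(t_j+r_j,\omega_j)$ to $k$, who does likewise. This determines an entry $u$.

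**Round 7.** Each disputant passes the other's ticket envelope for $u$, together with a **Spare** label that is noise.

**Round 8.** A disputant who received a valid ticket envelope passes the other's outcome envelope for $u$. Otherwise he sends noise.

Disputant $j$ is **Finished** if he passed the right ticket envelope and has received a valid outcome envelope whose action lies in $S_j(t_j)$.

**Round 9.** A finished disputant sends the dealer the **Receipt** $(c,M)$ from his envelope. An unfinished one sends a **Request** $(u,N)$, where $N$ is his ticket if he received a valid one and is noise otherwise.

**Round 10.** A receipt is valid if $M=M_c$. A request $(u,N)$ from $j$ is **Ticketed** if $N=N_j(u)$, and likewise for $k$. The dealer proceeds in three steps, breaking ties in favor of $j$.

1. He lets $u^*$ be the entry of a ticketed request, if there is one. Otherwise he takes each disputant's coordinate from that disputant's request, using a default where there is no request.
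2. He lets $c^*$ be the code of a valid receipt, if there is one. Otherwise $c^*=c(u^*)$.
3. He sends $c^*$ to both disputants. He also sends each requester that player's action in $a(u^*)$, unless there is a valid receipt and no ticketed request.

**Round 11.** An unfinished disputant sends the dealer an **Acknowledgment**. A finished one is silent.

A finished disputant's recommendation is the action in his envelope. An unfinished one's is the action in the dealer's reply. The dealer's is $c^*-\kappa$.

## 4 Strategies and Beliefs

### 4.1 Strategies

A player is **Regular** if his messages in rounds 1 and 2, and in round 6 of a dispute, lie in the support of what the protocol prescribes. A regular player is **Confident** if he has a recommendation in $S_i(t_i)$ and one of the following holds.

- **(C1)** There is no dispute, and all his valid openings agree.
- **(C2)** He is a finished disputant who passed the right envelopes and received valid ones in both rounds 7 and 8.
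- **(C3)** He is a disputant who sent the prescribed message in round 9 and received a normal reply. A normal reply is his own code and no action if he is finished, and includes an action if he is not.
- **(C4)** He is the dealer, and either he received valid receipts that all show one code, or he received no valid receipt, sent $c^*$ to both disputants, and received an acknowledgment.

Under $\sigma$, regular players send the prescribed messages through round 10. Confident players follow round 11 and obey their recommendations. Irregular players send noise in rounds 2 and 3. Every other decision is a best reply, specified in Section 4.3. On the path there is almost surely no dispute, and the outcome is $q$.

The first two lemmas bound what a deviator can achieve. Their proofs, and that of Lemma 4.3, are in the appendix.

**Lemma 4.1.** *Suppose that $j$ and $k$ follow $\sigma$ and that $i$ does anything. Starting from any view of $i$ at the beginning of round 1, 2, or 3:*

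1. *Given $t_i$, what $i$ sees through round 5 is independent of $t_{-i}$, of $\omega$, and of the masks and envelope contents that the others keep from him as dealers.*
2. *Almost surely, any dispute includes $i$.*
3. *Almost surely, if there is no dispute, $j$ and $k$ are confident and play their components of $F(\hat t_i,t_{-i},\omega)$, where $\hat t_i$ is the sum of $i$'s type shares. Round 6 tells $i$ only his own component.*

**Lemma 4.2.** *Let $j$ be a disputant. Suppose that $k$ and $d$ are regular and follow $\sigma$ in the dispute, except that $k$ may already have replaced some of his envelopes by noise.*

1. *Whatever $j$ does, there is almost surely an entry $\bar u=(\bar u_j,u_k)$ such that $k$ and $d$ are confident and play $a_k(\bar u)$ and $a_d(\bar u)$.*
2. *Player $j$ learns at most $a_j(\bar u)$ and $c(\bar u)$, and only after $\bar u$ is fixed.*
3. *If $j$ reported truthfully in round 6 and follows the protocol from any point up to round 9, then $\bar u=u$ and he receives $a_j(u)$. If he is regular, he is confident.*

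The masks $r$ and $\kappa$ are hidden from $j$. Hence the seed at $\bar u$ is uniform and the code is uninformative. By (CE), a disputant can therefore obtain no more than $V_j(t_j)$, and the protocol gives him exactly that.

### 4.2 Mistakes

Let $\sigma^\varepsilon$ equal $\sigma$, except that regular players independently make the following **Mistakes**.

| Message | Mistake | Probability |
|---|---|---|
| Each message in rounds 3–5; each opening | noise | $\varepsilon$ |
| Each envelope in rounds 7 and 8 | noise | $\varepsilon^{20}$ |
| The spare | the sealed value of the ticket envelope for a random entry (a **Leak**) | $\varepsilon^{3}$ |
| Round 9 | noise | $\varepsilon^{3}$ |
| Round 9 | a request for a random entry $u'$, whose label is the spare received minus the pad of the ticket envelope for $u'$ | $\varepsilon^{3}$ |
| Each reply in round 10 | noise | $\varepsilon$ |
| Round 11, if finished and sent his own code | the opposite message | $\varepsilon$ |
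| Round 11, otherwise | the opposite message | $\varepsilon^{2}$ |

No mistake makes a player irregular.

**Lemma 4.3.** *There are beliefs $\mu^\varepsilon$, Bayesian for $\sigma^\varepsilon$ and complete, that converge at every view to beliefs $\mu$ with the following properties.*

- **(a)** *Each player believes that the others are regular. He believes that any opening, envelope, ticket, or password he sends will be rejected unless he was handed it for that purpose.*
- **(b)** *At the start of round 6, a regular player $i$ believes that $t_{-i}$ has law $\pi(\cdot|t_i)$, and that $\omega$ and the masks hidden from him are independent and uniform. The same holds earlier.*
- **(c)** *A player other than the dealer believes that the only mistakes after round 5, apart from a leak of the ticket he already holds, are in messages to him that would otherwise be impossible. He regards those messages as noise.*
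- **(d)** *A regular dealer believes that both disputants passed the right envelopes and will satisfy (C2). If he is confident, his belief about their types and recommendations is the law generated by $\pi$ and $q$, conditional on his own type and recommendation.*

Part (d) is the crux. A ticketed request looks like proof of the disputants' types, but a leak followed by a stray request explains it better than a stalled exchange does. An acknowledgment then persuades the dealer that the code he announced happens to be the right one.

### 4.3 Proof of Proposition 3.1

Lemma 4.3 gives the second requirement of Definition 2.1. We verify the first in four steps.

*Step 1: Confident players.* In each case, the player believes that the other two are confident.

- Under (C1), each of them receives a valid opening from the other and, by (a), no conflicting one.
- Under (C2), part (c) implies that the other disputant also satisfies (C2) and has sent a valid receipt. The dealer is then confident, whatever else is sent.
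- Under (C3), part (c) implies that no mistake has occurred since round 8, so Lemma 4.2 applies.
- Under (C4), this is part (d).

By (b), (c), and (d), the player's belief about types and recommendations is the law generated by $\pi$ and $q$, conditional on his own. Obedience is therefore optimal by (CE). A confident disputant's message in round 11 is irrelevant, because he believes that the other disputant has sent a valid receipt or will acknowledge.

*Step 2: The remaining decisions.* We define them in the following order, so that each depends only on behavior already specified.

First take regular players who are not confident. Without a dispute, such a player believes that both others are confident, as in Step 1. So does a dealer, by (d). Let each of them play a best reply. A regular disputant who is not confident believes that the other disputant is confident, by (c) and Lemma 4.2, and the dealer's action has just been defined. Let him choose his round 11 message and his action optimally.

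Next take an irregular player in round 4 or later. By (a), he faces regular players, whose strategies are now fully defined. Also by (a), he loses nothing by using, in each message, either labels he was handed or noise. This leaves finitely many moves at each view. Choose the first optimal one by backward induction. Since $\mu$ is Bayesian for $\sigma$, the resulting continuation is optimal.

*Step 3: Regular players in rounds 3–10.* Consider rounds 3–5. By (a) and (b), the player believes that all shares, arrays, keys, and envelopes were prepared correctly and that he has learned nothing. There are three continuations.

- If there is no dispute, his openings affect nobody, and he learns exactly his recommendation.
- If he is a disputant, Lemma 4.2 applies.
- If he is the dealer, the disputants finish and ignore his replies. He learns only the code of an entry whose seed is uniform to him.

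By (CE), each continuation is worth at most $V_i(t_i)$, and exactly that under $\sigma$. So every message in these rounds is optimal. The same argument covers round 6.

In rounds 7–9, part (c) puts a disputant in the situation of Lemma 4.2. If he has not yet seen his recommendation, (CE) bounds his payoff by what the protocol gives him. If he has seen it, the others' actions are already fixed.

In round 10, part (d) implies that the dealer expects the disputants to ignore his replies and stay silent. He is indifferent.

*Step 4: Rounds 1 and 2, and irregular players in round 3.* No mistake can have occurred yet. By Lemmas 4.1 and 4.2, every continuation amounts to one report, chosen without information, followed by a response to one recommendation. By (CE), it is worth at most $V_i(t_i)$.

A regular player attains this bound under $\sigma$. An irregular player could attain it by making an accusation in round 4 and then following the dispute procedure, so his optimal continuation from Step 2 attains it too. ∎

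## 5 A Single Intermediary

Return to a sender and a receiver, and add an intermediary who has no information and no action. He can talk to both of them.

**Corollary 5.1.** *Take a finite sender-receiver game with rational payoffs and prior. Whatever the intermediary's payoffs, every mediated outcome is the outcome of a sequential equilibrium of a conversation among the three.*

*Proof.* Discard states of probability zero. A communication equilibrium of the two-player game remains one when the intermediary is added, since his constraints in (CE) hold with equality. Apply the proof of Corollary 3.2 to the polytope of the two-player game. ∎

For finite games with rational data, this answers the conjecture of Laclau, Renou, and Venel (2024) in the negative. The prescribed messages do not depend on the intermediary's payoffs. His best replies after his own irregular moves may.

## 6 Discussion

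Three players are enough to replace a mediator exactly and credibly, and by Kuwahara (2026) two are not. The third player need not be neutral. It suffices that he prepare for disputes when he expects none, and that he not trust what a dispute seems to reveal.

The equilibrium relies on indifference, and we make no claim about refinements stronger than sequential equilibrium. We have also not tried to minimize the number of rounds. Whether irrational recommendation probabilities can be implemented sequentially in games with irrational payoffs remains open.

## A Omitted Proofs

### A.1 Lemma 4.1 Proof

*Secrecy.* The shares that $i$ receives are uniform. The shares exchanged by $j$ and $k$ complete them to $t_j$ and $t_k$, and make $\omega$ uniform. The arrays that $i$ receives as a helper are fresh draws. So are the masks, pads, and keys he is dealt. Each sealed value he holds is masked by a pad he lacks, and each tag by a $\beta$ he lacks.

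As a verifier, he sees $E$, one row of $P$, and one column of $Q$. Every cell of $E$ other than $(x_{ij},x_{ik})$ contains a cell of $P$ or $Q$ that he does not see. That remaining cell contains $p_i$. So these messages are uniform too.

In round 3, the pair $(e,g)$ is uniform for each item he verifies, while $w$ and the tags are determined by his keys and what he has seen. For an item he issues, the broadcast is determined by $e$ and what he already knows.

It remains to consider accusations. We show below that they are almost surely determined by his view, which completes part 1.

*Soundness.* Suppose that $i$ issues an item whose honest holder has the value $y$. Let
$$\Delta=\tau-\alpha y-\beta,\qquad \Delta'=\tau'-\alpha y'-\beta'$$
be computed from the messages he sent. The check passes if and only if $\Delta'+e\Delta=0$. If $\Delta\neq0$, at most one $e$ solves this equation. Hence, almost surely, every such item that passes has a valid tag.

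Suppose instead that $i$ holds an item. The issuer accuses him exactly when his broadcast departs from the formula. A broadcast that follows the formula passes the check. By Remark 3.3, a shown item is almost surely accepted exactly when its value and tag are the right ones.

All these events are determined by $i$'s view.

Two honest helpers have the same values for all their items, so neither accuses the other in round 4. In round 5, an honest verifier does not accuse an honest issuer: that issuer made no accusation in round 4, so the checks on his items pass. Almost surely he does not accuse an honest holder either, because that holder's tags are valid once the checks pass. This proves part 2.

If there is no dispute, the items shown to $j$ are therefore the ones computed by his honest helper, and $m_j=F_j(\hat t_i,t_{-i},\omega)+p_j$. That helper's opening is valid, and by Remark 3.3 player $i$ cannot supply a conflicting one. So $j$ satisfies (C1), and likewise $k$. Player $i$ learns only $p_i=m_i-F_i(\hat t_i,t_{-i},\omega)$. ∎

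### A.2 Lemma 4.2 Proof

Both disputants know the same entry $u$ after round 6, and $u_k$ is uniform given $j$'s view. By Remark 3.3, the only envelopes that $k$ accepts are the right ones for $u$. The only ticket that $j$ can obtain is $N_j(u)$, and the only password is $M_{c(u)}$. Other guesses succeed with probability zero. Tickets and passwords carry no information about types or the seed.

Suppose first that $j$ passes the right ticket envelope. Then $k$ either finishes and sends a valid receipt with code $c(u)$, or sends a ticketed request for $u$. Any valid receipt or ticketed request from $j$ also refers to $u$. So $\bar u=u$ is fixed in round 7, before $j$ sees an outcome envelope.

Suppose instead that he does not. Then $k$ sends noise in round 8, so $j$ has no password and learns nothing before round 10. There are two cases.

- If $k$ finishes, he sends a valid receipt, and $j$ is sent an action only on a ticketed request for $u$. So $\bar u=u$.
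- If $k$ does not finish, he sends a request without a ticket, and there is no valid receipt. Then $\bar u=u^*$. This is $u$ if $j$ shows his ticket, and otherwise has the form $(\bar u_j,u_k)$.

In every case $k$ receives a normal reply and satisfies (C3). The dealer either has valid receipts with the single code $c(u)$, or has none and receives $k$'s acknowledgment. So he satisfies (C4). This proves parts 1 and 2.

For part 3, if $j$ is finished, he has $a_j(u)$ and his receipt draws a normal reply. If he is unfinished and has a ticket, his request is served at $u$.

If he is unfinished and has no ticket, then $k$'s ticket envelope was noise, so $k$ is unfinished too. There is no valid receipt, and both requests are served. The entry is $u$ whether or not $k$'s request is ticketed. ∎

### A.3 Lemma 4.3 Proof

*Construction.* Fix a player. Call a specification of the others' types, their finite-valued draws, and their mistakes a **Hypothesis**. There are finitely many.

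The labels he receives are of two kinds. Those of the first kind are uniform under every hypothesis, because each is a fresh draw or is masked by one. These are:

- the labels of rounds 1 and 2;
- each challenge $e$, and each $g$ for an item he verifies;
- the sealed tickets and passwords.

Under each hypothesis, every other label is either noise or one of finitely many values that he can compute from the rest of his view. These are:

- tags, and the remaining parts of the round 3 broadcasts;
- the spare, which he can compare with the sealed ticket he has just received;
- the labels sent to him as dealer, since he knows everything he dealt.

Define the **Pattern** of a view to consist of his type, the finite-valued parts of all messages, and the results of finitely many tests. The tests say whether each received message matches one of these computable values. They also say whether each label he sent was the one he was handed, and whether it passes any check whose key he knows.

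Noise passes a test with probability zero. By Remark 3.3, so does a forgery under a key he does not know. The likelihood of a view under a hypothesis therefore depends only on its pattern, and is a polynomial in $\varepsilon$.

Define $\mu^\varepsilon$ round by round, at every view, by Bayes' rule with these likelihoods. Given a hypothesis, labels that he has not seen are uniform, subject to the equations that the hypothesis imposes. If a pattern has likelihood zero, treat that round's incoming messages as noise.

These are regular conditional distributions. Each is a finite mixture of laws that do not depend on $\varepsilon$, with weights that are rational functions of $\varepsilon$. So each converges in total variation, and the limit is carried by the hypotheses of lowest order in $\varepsilon$.

The pair is complete. The messages he receives in rounds 1 and 2, and in round 6 of a dispute, are uniform. Every other incoming message is noise with positive probability, or is a binary message that takes both values with positive probability.

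*Part (a).* No hypothesis involves an irregular player. The keys, tickets, and passwords that he lacks remain uniform, except after a leak. A leak has order 3. Before round 10, the only evidence for one is a spare equal to the sealed ticket he already has. After round 9 he sends no labels.

*Part (b).* If he is regular, all data from rounds 1 and 2 are correct. Every message of round 3 then passes its tests unless it is a mistake or his own deviation. Accusations depend only on which messages pass. The likelihoods in rounds 3–5 thus do not depend on types, the seed, or the masks. The claim follows from the secrecy argument in A.1.

*Part (c).* Mistakes in rounds 3–5 affect later play only through the public dispute. An invalid opening can only be a mistake. So can an invalid ticket envelope, and an invalid outcome envelope sent after he passed the right ticket envelope.

A reply that is possible given the mistakes he already believes in has order 0. Any other reply can be explained as noise at order 1. Every competing explanation needs a leak or a mistake in rounds 7–9, and has order at least 3. No mistake in a message between the other two players is needed, so the limit assigns such mistakes probability zero.

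*Part (d).* First consider hypotheses in which no envelope is replaced by noise. Both disputants then satisfy (C2), and they make their round 9 mistakes independently. Each one's message is of one of three kinds:

- the valid receipt with code $c(u)$, at order 0;
- noise, or a request carrying an unleaked spare, at order 3;
- a request carrying a leaked spare, at order 6.

Messages of the last kind include a ticketed request for every entry. The laws of the last two kinds do not depend on $u$ or on the types, because the leaked entry and the requested entry are drawn uniformly. Each acknowledgment adds at most 2 to the order.

Replacing an envelope by noise produces no new pattern for the dealer. It yields only valid receipts with code $c(u)$, ticketed requests, and messages of the kinds just listed. Every possible pattern thus has an explanation of order at most $16$ in which no envelope is replaced, while a replaced envelope has order $20$. This proves the first claim.

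Suppose the dealer has a valid receipt. It shows $c(u)$ under every hypothesis, and the acknowledgments depend on nothing further that is unknown to him.

Suppose he has none, sent $c^*$ to both disputants, and receives an acknowledgment. Round 9 has told him nothing. Each acknowledgment has order 1 if $c(u)=c^*$ and order 2 otherwise. The event $c(u)=c^*$ has positive probability, since $c^*-\kappa=a_d(u^*)\in S_d(t_d)$.

In both cases his limit belief is his earlier belief, conditioned on $a_d(u)=c^*-\kappa$. Under that earlier belief, the disputants' types have law $\pi(\cdot|t_d)$ and $\omega_j+\omega_k+r$ is uniform and independent of them. This proves the second claim. ∎

### A.4 Corollary 3.2 Proof

The communication equilibria form a polytope defined by rational inequalities. So $q=\sum_m\lambda_m q_m$ for finitely many rational communication equilibria $q_m$.

Add an initial round in which each player broadcasts a uniform point of $\mathbb R/\mathbb Z$. Let the sum select $m$ with probability $\lambda_m$, as in the jointly controlled lottery of Aumann, Maschler, and Stearns (1968). Then play the equilibrium of Proposition 3.1 for $q_m$.

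The broadcasts have full support and reveal nothing about types. No player can change the distribution of $m$. ∎
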